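# Sum estimation by capture–recapture: short proofs of the Beretta–Tětek bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta and Tětek gave upper and lower bounds on the number of samples needed to estimate the total weight of $n$ items within a factor $1\pm\varepsilon$. Their main rates are $\sqrt n/\varepsilon$ with weight-proportional samples, and $n^{1/3}/\varepsilon^{4/3}$ when uniform samples are also available. We give a short, self-contained proof of their whole table of bounds. The algorithms draw two batches of samples and count how many samples of the second batch occurred in the first. They use no weight thresholds, buckets or rejection sampling. All three lower bounds follow from one calculation about a single query. The proof also improves one entry of the table: $O(\sqrt n/\varepsilon)$ proportional samples suffice for every $\varepsilon$ even when $n$ is unknown, which is optimal.

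## 1. The theorem and its background

A set $U$ has $n\ge2$ items with weights $w(a)\ge0$ and total weight $W>0$. Write $w(S)=\sum_{a\in S}w(a)$ and $p_a=w(a)/W$.

A *proportional sample* returns $(a,w(a))$ with probability $p_a$. A *uniform sample* returns $(a,w(a))$ with probability $1/n$. The *proportional setting* allows only the first kind, and the *hybrid setting* allows both. As in [1], the only other operation on items is an equality test.

Let $0<\varepsilon<1$. An estimate is *bad* if it lies outside $[(1-\varepsilon)W,(1+\varepsilon)W]$. An algorithm is correct if, on every instance, its output is bad with probability at most $1/3$.

**Theorem.** *The number of samples needed by a correct algorithm satisfies the following bounds.*

| | Setting | Upper bound | Lower bound |
|---|---|---|---|
| (a) | proportional, $n$ known | $O(\sqrt n/\varepsilon)$ | $\Omega(\sqrt n/\varepsilon)$ |
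| (b) | hybrid, $n$ known | $O(\min\{n^{1/3}/\varepsilon^{4/3},\,n\log n\})$ | $\Omega(\min\{n^{1/3}/\varepsilon^{4/3},\,n\})$ |
| (c) | proportional, $n$ unknown | $O(\sqrt n/\varepsilon)$ | $\Omega(\sqrt n/\varepsilon)$ |
| (d) | hybrid, $n$ unknown | $O(\min\{\sqrt n/\varepsilon,\,n\log n\})$ | $\Omega(\min\{\sqrt n/\varepsilon,\,n\})$ |

*The upper bounds hold in the worst case in (a) and (b), and in expectation in (c) and (d). Given only a bound $\tilde n\ge n$, a worst-case number $O(\sqrt{\tilde n}/\varepsilon)$ of proportional samples suffices.*

*The lower bounds hold for all large $n$, uniformly over $0<\varepsilon\le\varepsilon_0$, for any fixed $\varepsilon_0<1$. They apply to the expected cost of adaptive algorithms, and remain valid when a bound $\tilde n\ge n$ is given.*

### Previous work

Motwani, Panigrahy and Xu [2] introduced the problem and found the dependence on $n$ in (a) and (b) up to logarithmic factors. The theorem is the main result of Beretta and Tětek [1, Table 1], except that their upper bound in (c) is $O(\sqrt n/\varepsilon+\log n/\varepsilon^2)$.

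Fan and Shin [3, Algorithm 1 and Appendix I] improved (c) to $O(\sqrt n/\varepsilon+1/\varepsilon^2)$, using capture–recapture with a doubling batch size. Their algorithm waits for $\Theta(1/\varepsilon^2)$ recaptures, so it cannot avoid the second term. They also prove a graph version of the lower bound in (a), for $\varepsilon\gtrsim1/\sqrt n$, by Le Cam's two-point method.

Bhattacharya, Mondal and Pradhan [4] use a capture–recapture estimator to get instance-dependent bounds. Their lower bounds build on the likelihood-ratio lemmas of [1].

Chakrabarty, LaPorte and Seshadhri [5] estimate the average degree of a hypergraph with $O(\sqrt{n\log n}/\varepsilon)$ queries. They add the degrees of the discovered vertices exactly and estimate the remainder by uniform sampling.

### What is new

We use two known estimators: the weighted Lincoln–Petersen (capture–recapture) estimator, as in [3, 4], and the "seen plus unseen" estimator, as in [5]. Our hard instances are variants of those in [1]. The new contributions are as follows.

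1. **The hybrid upper bound (Section 3).** The proof in [1] combines quantile estimation, Bernoulli estimation, a collision estimator run through rejection sampling, a truncated harmonic-mean estimator, amplification and an abort rule. We draw three batches of fixed size and choose between two formulas. A symmetry argument shows that when recaptures are too few for the first formula, the second has small variance.

2. **Unknown $n$ (Section 4).** One stopping rule replaces the dyadic buckets, simulated uniform sampling and set-size estimation of [1]. It also removes the additive terms of [1] and [3].

3. **The lower bounds (Section 5).** These are described in [1] as the most technically challenging part of that paper. The proof there uses fingerprints, the Efron–Stein inequality, two concentration lemmas for likelihood ratios, and a separate argument for $\varepsilon<1/\sqrt n$. We choose the instance according to the algorithm's sample budget, and one inequality then covers all settings and all $\varepsilon$.

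The upper bound in (a) already has a short proof in [1]. Here it follows from a lemma needed for (c). The coupon-collector arguments for the $n\log n$ terms are those of [1].

## 2. Capture–recapture and the upper bound (a)

Let $X=(X_1,X_2,\dots)$ and $Y=(Y_1,Y_2,\dots)$ be two independent streams of proportional samples. For a batch size $m$, define

$$
S=\{X_1,\dots,X_m\},\qquad R=\#\{j\le m:Y_j\in S\},\qquad A=\frac{m\,w(S)}{R},
$$

with $A=\infty$ if $R=0$. Here $S$ is a set, so repeated items count once in $w(S)$. For the analysis, put

$$
q=\frac{w(S)}W,\qquad v=\frac{1-q}{mq}.
$$

Given $X$, we have $R\sim\mathrm{Bin}(m,q)$. Thus $W/A=R/(mq)$ has conditional mean $1$ and variance $v$. If $|W/A-1|\le\varepsilon/2$, then $A$ is not bad. By Chebyshev's inequality,

$$
\Pr[A\text{ bad}\mid X]\le 4v/\varepsilon^2. \tag{1}
$$

**Lemma 1.** $\mathbb E\,v\le n/m^2$.

*Proof.* Let $N_a$ be the number of occurrences of $a$ among $X_1,\dots,X_m$. By Cauchy–Schwarz,

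$$
m^2=\Big(\sum_{a\in S}N_a\Big)^2\le q\sum_{a:\,p_a>0}\frac{N_a^2}{p_a}.
$$

Since $\mathbb E N_a^2\le m^2p_a^2+mp_a$, this gives $\mathbb E[1/q]\le1+n/m$. Finally, $v=(1/q-1)/m$. ∎

So $A$ is bad with probability at most $4n/(m\varepsilon)^2$. Given $\tilde n\ge n$, the choice $m=\lceil\sqrt{12\tilde n}/\varepsilon\rceil$ makes this at most $1/3$. This proves the upper bound in (a) and its version with $\tilde n$.

## 3. The hybrid upper bound (b)

**Algorithm.** Put $m=\lceil10\,n^{1/3}/\varepsilon^{4/3}\rceil$ and $r=\lceil144/\varepsilon^2\rceil$. Draw the two batches of Section 2, and let $T=\{X_1,\dots,X_m,Y_1,\dots,Y_m\}$. Also draw uniform samples $Z_1,\dots,Z_m$. If $R\ge r$, output $A$. Otherwise output

$$
B=w(T)+\frac nm\sum_{i=1}^m w(Z_i)\,\mathbf 1[Z_i\notin T].
$$

Let $V=\sum_{a\notin T}p_a^2$. Given $X$ and $Y$, the ratio $B/W$ has mean $1$ and variance at most $nV/m$. The next lemma bounds $V$ on the event that $B$ is used.

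**Lemma 2.** $\mathbb E\big[V\,\mathbf 1[R<r]\big]\le r/(m+1)^2$.

*Proof.* Add two further independent proportional samples $X_0$ and $Y_0$. Call a pair $(i,j)\in\{0,\dots,m\}^2$ *isolated* if $X_i=Y_j$ and this item occurs nowhere else among the $2m+2$ samples. Let $L$ be the number of isolated pairs.

Given the original $2m$ samples, the pair $(0,0)$ is isolated with probability exactly $V$. If it is isolated, then the other isolated pairs have $i,j\ge1$ and distinct values of $j$. Each of these $j$ is counted by $R$, so $L\le R+1$. Therefore

$$
\mathbb E\big[V\,\mathbf 1[R<r]\big]
\le\Pr[(0,0)\text{ is isolated and }L\le r]
=\frac{\mathbb E\big[L\,\mathbf 1[L\le r]\big]}{(m+1)^2}
\le\frac r{(m+1)^2}.
$$

The equality holds by symmetry. Permuting the $X_i$ among themselves, or the $Y_j$ among themselves, preserves both $L$ and the joint distribution. ∎

We now bound the two ways to fail. By Markov's inequality, (1), and $\min\{x,y\}\le\sqrt{xy}$,

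$$
\Pr[R\ge r,\ A\text{ bad}\mid X]\le\min\Big\{\frac{mq}r,\ \frac4{\varepsilon^2mq}\Big\}\le\frac2{\varepsilon\sqrt r}\le\frac16 .
$$

By Chebyshev's inequality conditional on $X,Y$, and then Lemma 2,

$$
\Pr[R<r,\ B\text{ bad}]\le\frac n{m\varepsilon^2}\,\mathbb E\big[V\,\mathbf 1[R<r]\big]\le\frac{nr}{m^3\varepsilon^2}\le\frac{145}{1000}<\frac16 .
$$

So the algorithm is correct, and it uses $3m=O(n^{1/3}/\varepsilon^{4/3})$ samples.

Alternatively, $\lceil n\ln(3n)\rceil$ uniform samples reveal every item, and hence $W$, with probability at least $2/3$ by a union bound. Choosing the cheaper method proves the upper bound in (b).

## 4. Unknown $n$: the upper bounds (c) and (d)

We write $R_m,A_m,q_m,v_m$ to show the dependence on $m$. The idea is to stop when the observed analogue of $v_m$ is small.

**Algorithm.** Put $\tau=(\varepsilon/50)^2$. For $m=1,2,4,\dots$, extend the same two streams $X$ and $Y$ to length $m$. Output $A_m$ at the first $m$ that passes the test

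$$
m-R_m+1\le\tau\,m\,R_m .
$$

We use a standard binomial fact. If $R\sim\mathrm{Bin}(m,q)$, then

$$
\mathbb E\,\frac R{m-R+1}\le\frac q{1-q},
\qquad
\mathbb E\,\frac{m-R}{R+1}\le\frac{1-q}q, \tag{2}
$$

where $1/0=\infty$. Indeed, the first expectation equals $\sum_{j=1}^m\binom m{j-1}q^j(1-q)^{m-j}$, which is at most $q/(1-q)$ by the binomial theorem. The second inequality is the first applied to $m-R$.

**Correctness.** Condition on the whole stream $X$. Since $q_m$ is nondecreasing, $v_{2m}\le v_m/2$.

By (2) and Markov's inequality, round $m$ passes the test with probability at most $\tau/v_m$. By (1), its estimate is bad with probability at most $4v_m/\varepsilon^2$. Put $\sigma=\varepsilon^2/100$. Summing two geometric series over the rounds, the probability of a bad output is at most

$$
\sum_{m:\,v_m>\sigma}\frac\tau{v_m}+\sum_{m:\,v_m\le\sigma}\frac{4v_m}{\varepsilon^2}
\le\frac{2\tau}\sigma+\frac{8\sigma}{\varepsilon^2}=0.16<\frac16 .
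$$

**Cost.** Let $M=\sqrt{n/\tau}=50\sqrt n/\varepsilon$, and suppose that a round $m\ge M$ fails the test. Then $R_m<m$, because $\tau m^2\ge1$. It follows that

$$
\frac{m-R_m}{R_m+1}\ge\frac{\tau m}4 .
$$

This is clear if $R_m=0$. If $1\le R_m<m$, the left side is at least $(m-R_m+1)/(4R_m)$, which exceeds $\tau m/4$ because the test failed.

By Markov's inequality, (2) and Lemma 1, a round $m\ge M$ therefore fails with probability at most $4\,\mathbb E v_m/\tau\le4M^2/m^2$. Failing in round $m$ costs $2m$ further samples. Let $m_0$ be the power of two in $[M,2M)$. The expected number of samples is at most

$$
2m_0+\sum_{m=m_0,\,2m_0,\,4m_0,\dots}2m\cdot\frac{4M^2}{m^2}=2m_0+\frac{16M^2}{m_0}\le20M .
$$

This proves the upper bound in (c).

**The $n\log n$ term in (d).** Sample uniformly. On seeing the $s$-th distinct item, wait up to $\ell_s=\lceil(s+1)\ln(6s(s+1))\rceil$ samples for a new one. If none comes, output the total weight seen.

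The probability of stopping at a given $s<n$ is at most

$$
\Big(\frac{s}{s+1}\Big)^{\ell_s}\le\frac1{6s(s+1)},
$$

and these bounds sum to at most $1/6$. The expected cost is at most $\sum_{s=0}^{n-1}n/(n-s)+\ell_n=O(n\log n)$.

Alternate the queries of this procedure with those of the algorithm for (c), and return the first answer produced. The error probability is at most $1/6+1/6$. The expected cost is at most twice the smaller of the two expected costs. This proves the upper bound in (d).

## 5. The lower bounds

We use Le Cam's two-point method and three textbook facts about Kullback–Leibler divergence [6, 7].

* **Pinsker's inequality:** $\mathrm{KL}(P\|Q)\ge2(P(G)-Q(G))^2$ for every event $G$.
* **The chain rule:** the divergence between two random sequences is the sum of the conditional divergences of their terms, averaged over the past under $P$.
* **The $\chi^2$ bound:** $\mathrm{KL}(P\|Q)\le\chi^2(P\|Q)=\sum_x(P(x)-Q(x))^2/Q(x)$.

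Since the lower bound in (a) implies that in (c), we treat (a), (b) and (d). Put $\gamma=2/(1-\varepsilon_0)$. All constants may depend on $\gamma$, and $n$ is large.

Take a correct algorithm whose expected cost on $n$-item instances is at most $\mu$, and put $m=\lfloor12\mu\rfloor+1$. It suffices to prove the claimed bounds for $m$. We may therefore assume that $m\le\sqrt n/\varepsilon$ in (a), and that $m\le cn$ in (b) and (d) for a small constant $c>0$.

### The two instances

The instance $I$ has $n$ items. Of these, $k$ are *unit items* of weight $1$. In (a) there is also one *heavy item* of weight $h$, and in the other cases we put $h=0$. All remaining items have weight $0$. Thus $W=h+k$.

The instance $I'$ has $d=\lfloor\gamma\varepsilon W\rfloor+1$ more unit items.

| | $k$ | $h$ | $I'$ is obtained from $I$ by |
|---|---|---|---|
| (a) | $\lfloor n/(\gamma+2)\rfloor$ | $24m$ | raising $d$ weights from $0$ to $1$ |
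| (b) | $\lceil\sqrt{mn}\,\rceil$ | $0$ | raising $d$ weights from $0$ to $1$ |
| (d) | $n$ | $0$ | adding $d$ unit items |

There are enough zero-weight items for this construction:

* In (a), $d\le\gamma k+24\gamma\sqrt n+1$, so $1+k+d\le n$ for large $n$.
* In (b), $k\le2\sqrt c\,n$ and $d\le(\gamma+1)k$, so $2k+d\le n$ for small $c$.

For small $c$ we also have $m\le k/2$ in (b) and (d). Hence $W\ge m$ in all three cases, and

$$
\delta:=d/W\le\gamma\varepsilon+1/m. \tag{3}
$$

Finally, $d>2\varepsilon W/(1-\varepsilon)$, so $(1-\varepsilon)(W+d)>(1+\varepsilon)W$. Every output is thus bad for at least one of the two instances.

### A correct algorithm must distinguish them

Since items can only be tested for equality, we record each answer either as "old item number $i$" or as "a new item of weight $x$". Items are numbered in order of appearance. The heavy item counts as old from the start, which can only help the algorithm.

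Cut the run off if it requests more than $m$ samples, or once it has seen more than $k/2$ unit items. On $I$, the first event has probability at most $\mu/m\le1/12$. The second is impossible in (b) and (d). In (a) it has probability at most $1/12$ by Markov's inequality, because $m$ samples contain at most $mk/h=k/24$ unit items in expectation.

The *transcript* consists of the algorithm's random coins and the answers it receives, padded with blanks to $m$ answers. Let $P$ and $Q$ be its laws on $I$ and $I'$. Let $G$ be the event that the run is not cut off and its output is not bad for $I$. Then $P(G)\ge2/3-1/6=1/2$ and $Q(G)\le1/3$. By Pinsker's inequality,

$$
\mathrm{KL}(P\|Q)\ge1/18. \tag{4}
$$

### One query reveals little

**Lemma 3.** *Fix a history, possible on $I$, after which the truncated algorithm makes another query. The $\chi^2$ divergence of the next answer on $I$ from the next answer on $I'$ is at most $50\,\delta^2m/k$.*

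*Proof.* Let $s\le\min\{m,k/2\}$ be the number of unit items seen so far.

*Proportional query.* The answer is old with probability $y=(h+s)/(W+d)$ on $I'$, and with probability $(1+\delta)y$ on $I$. Given that it is old, its law is the same on both instances. Otherwise it is "a new item of weight $1$". If $y=0$, the two laws coincide. If $y>0$, then

$$
\chi^2=\frac{(\delta y)^2}{y(1-y)}=\delta^2\,\frac{h+s}{k+d-s}\le\delta^2\,\frac{25m}{k/2}.
$$

*Uniform query.* In (d) this is the same as a proportional query. In (b), each old item has probability $1/n$ on both instances. The two remaining answers are "new of weight $1$" and "new of weight $0$", and the probability of each changes by $d/n$. On $I'$ each has probability at least $k/(2n)$, since $k+d-s\ge k/2$ and $n-k-d-m\ge k/2$. Using $d=\delta k$ and $k^2\le4mn$,

$$
\chi^2\le2\cdot\frac{(d/n)^2}{k/(2n)}=\frac{4\delta^2k}n\le\frac{16\,\delta^2m}k .
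$$

This proves the lemma. ∎

### Conclusion

The coins and the blanks contribute no divergence. So the chain rule, Lemma 3 and (4) give $1/18\le50\,\delta^2m^2/k$. Together with (3), this yields

$$
\gamma\varepsilon m+1\ge\delta m\ge\sqrt k/30 .
$$

Since $k\ge\sqrt n$ is large, we conclude that

$$
m=\Omega(\sqrt k/\varepsilon).
$$

In (a) and (d) we have $k=\Theta(n)$, so $m=\Omega(\sqrt n/\varepsilon)$. In (b) we have $k\ge\sqrt{mn}$, so $m^{3/4}=\Omega(n^{1/4}/\varepsilon)$, that is, $m=\Omega(n^{1/3}/\varepsilon^{4/3})$.

In (d), the value $\tilde n=n+d$ bounds the sizes of both instances, so giving it to the algorithm changes nothing. This completes the proof of the theorem. ∎

**Remark on accurate advice.** The lower bound in (d) holds even if the size is known within a factor $1+(\gamma+1)\varepsilon$. For $\varepsilon\ge1/n$ this follows from the proof above. For smaller $\varepsilon$, part (b) already gives $\Omega(n)$.

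The arXiv version of [1] states this refinement for advice $\tilde n\in[(1-\varepsilon)n,n]$, but the coefficient of $\varepsilon$ there must be enlarged. For $\varepsilon\le1/3$, such advice gives the approximation $\tilde n/(1-\varepsilon/2)$ to $n$, accurate within a factor $1\pm0.6\varepsilon$. Run the algorithm of Section 3 with accuracy $\varepsilon/4$, using $2\tilde n$ in place of $n$ to set $m$ and this approximation in the formula for $B$. With probability at least $2/3$ the relative error is at most $\varepsilon/4+0.6\varepsilon(1+\varepsilon/4)<\varepsilon$, and only $O(n^{1/3}/\varepsilon^{4/3})$ samples are used.
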